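\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{prob}[dfn]{Problem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\blacksquare$\bigskip}
\newcommand{\rmk}{\noindent{\bf Remark. }}
\newcommand{\ntn}{\noindent{\bf Notation. }}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Realizations of Analytic Groups as Fundamental Groups of Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virk proved that every countable group is the fundamental group of a compact subspace of $\RR^4$. We find the full range of this theorem and show that its dimension is optimal. A group is the fundamental group of a compact metric space if and only if it is a quotient of a standard Borel group by an analytic normal subgroup. Every such group, in particular every Polish group, is realized by a path connected two-dimensional compactum in $\RR^4$. This also settles the four-dimensional case of a question of Wu. In contrast, a countable fundamental group of a compactum in $\RR^3$ is torsion free, and its finitely presented subgroups are $3$-manifold groups.
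\end{abstract}

\maketitle

\section{Introduction}

The fundamental groups of $CW$ complexes are subject to no restriction, and those of finite complexes are exactly the finitely presented groups. For compact spaces the answer depends on the regularity one asks for. Compact Hausdorff spaces realize all groups of non-measurable cardinality (Keesling and Rudyak \cite{KR}, Prze\'zdziecki \cite{Prz1}). At the other extreme, the fundamental group of a Peano continuum is finitely generated or has cardinality $2^{\aleph_0}$ (Shelah \cite{Sh}, Pawlikowski \cite{Paw}).

Compact metric spaces lie in between. Answering a question from \cite{Paw}, Virk \cite{Vi} realized every countable group by a path connected compactum in $\RR^4$, and Prze\'zdziecki \cite{Prz2} later gave a shorter proof. Their theorem suggests two problems.

\begin{prob}\label{P1}
Which groups are fundamental groups of compact metric spaces, and which of them occur in $\RR^4$?
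\end{prob}

\begin{prob}\label{P2}
Is every countable group the fundamental group of a compactum in $\RR^3$?
\end{prob}

The closest work on uncountable groups that we know of concerns free groups. Let $E$ be an analytic equivalence relation on the Cantor set $C$. Let $F(E)$ be the coset relation of the normal subgroup of the free group on $C$ generated by all $x^{-1}y$ with $xEy$. Building on work of Becker \cite{Be}, Wu \cite{Wu} constructed a path connected compactum $L\subset\RR^5$ in which homotopy of loops is Borel bireducible with $F(E)$. Its fundamental group is free on $C/E$. He asked, among other things, the following.

\begin{prob}[Wu]\label{P3}
Can $L$ be chosen in $\RR^4$, or in $\RR^3$?
\end{prob}

We solve Problem \ref{P1} in Theorem \ref{Main}. The fundamental groups of compact metric spaces, and even of Polish spaces, are exactly the quotients of standard Borel groups by analytic normal subgroups, and all of them are realized by two-dimensional compacta in $\RR^4$. Proposition \ref{Borel} answers Problem \ref{P3} affirmatively for $\RR^4$. Theorem \ref{Three} answers Problem \ref{P2} negatively: no nontrivial finite group occurs in $\RR^3$, and neither does $\ZZ^3$.

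The constructions of \cite{Vi,Prz2} attach the relations one after another, which is possible only for countably many. We attach a compact family of relations at once, one in each page of an open book in $\RR^4$. The relations we want form only an analytic set, so a compact family containing them also contains unwanted ones. To disable these we use the Harmonic Vase of \cite{Vi}, which there plays the part of a generator. We let the amplitude of its oscillation depend on a parameter, so that the vase acts as a $2$-cell for some values and imposes no relation for the others. The idea of encoding analytic sets by $\sin\frac1x$ curves is due to Becker (see \cite{Be} and \cite[33.17, 37.11]{Ke}).

\section{Construction}

\ntn We write $I=[0,1]$, $\RR^4=\CC\times\CC$, and $S^1$ for the unit circle in $\CC$. Let $C\subset I$ be the middle-thirds Cantor set and $\Sigma=\{0,1\}^{\NN}$. The set $\Sigma_\infty\subset\Sigma$ of sequences with infinitely many ones is homeomorphic to $\NN^{\NN}$. The space $\Omega X$ of based loops in a Polish space $X$ is Polish under uniform convergence. We use three standard facts \cite[Sections 14, 15, 21]{Ke}.
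\begin{itemize}
\item[(A1)] Analytic sets are closed under countable unions, finite products, Borel images and Borel preimages. They have the Baire property.
\item[(A2)] An analytic subset of a Polish space $Z$ is the projection of a closed subset of $Z\times\Sigma_\infty$.
\item[(A3)] For every nonempty standard Borel space $B$ there is a Borel surjection $C\to B$ with a Borel right inverse.
\end{itemize}

\subsection{Analytic groups}

We first describe the groups to be realized.

\begin{dfn}
For a surjection $q\colon B\to G$ onto a group put
$$R_q=\{(x_0,x_1,x_2)\in B^3\mid q(x_0)q(x_1)q(x_2)=1\}.$$
The group $G$ is \textbf{analytic} if there is such a $q$ with $B$ a standard Borel space and $R_q$ analytic.
\end{dfn}

By (A1) and (A3) we may always take $B=C$. A \textbf{standard Borel group} is a standard Borel space with Borel group operations. Examples are countable groups, Polish groups, and the free group on a standard Borel space, viewed as the set of reduced words.

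\begin{prop}\label{Examples}
The fundamental group of a Polish space is analytic. So is the quotient of a standard Borel group $H$ by an analytic normal subgroup $N$.
\end{prop}

\pf For a Polish space $X$ let $q\colon\Omega X\to\pi_1(X,x_0)$ be the natural map. The quadruples $(\alpha,\beta,\gamma,f)$ in which $f\colon B^2\to X$ is a map with boundary loop $\alpha*\beta*\gamma$ form a closed subset of a Polish space. Its projection is $R_q$.

For $q\colon H\to H/N$, the set $R_q$ is the preimage of $N$ under the Borel map $(x_0,x_1,x_2)\mapsto x_0x_1x_2$.
\epf

We will present a group by its multiplication table, using a separate set of generators for each position in a relation. This makes every relation a simple closed curve in the plane.

\begin{lemma}\label{Table}
Let $q\colon C\to G$ be any surjection and let $q(o)=1$. Then $a_{j,c}\mapsto q(c)$ defines an isomorphism from
$$\Pi_q=\big\langle a_{j,c}\ (j=0,1,2;\ c\in C)\ \big|\ a_{0,o},\ a_{1,o},\ a_{0,x_0}a_{1,x_1}a_{2,x_2}\ (x\in R_q)\big\rangle$$
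onto $G$.
\end{lemma}

\pf The assignment respects the relations. If $q(c)q(d)=1$, then $(c,o,d)$ and $(o,c,d)$ lie in $R_q$, so $a_{0,c}=a_{2,d}^{-1}=a_{1,c}$. Keeping $d$ fixed, we see that this element depends only on $g=q(c)$. Call it $\alpha(g)$. Then $a_{2,d}=\alpha(q(d)^{-1})^{-1}$ for every $d$, so $\alpha(G)$ generates $\Pi_q$.

The relations indexed by $R_q$ now read $\alpha(g)\alpha(h)=\alpha(gh)$ for all $g,h\in G$. Thus $\alpha\colon G\to\Pi_q$ is a surjective homomorphism. Its composition with $\Pi_q\to G$ is the identity, so both maps are isomorphisms.
\epf

\subsection{The ring of generators}

The generators will be arcs joining the three cube roots of unity.

\begin{dfn}
For $j\in\{0,1,2\}$ and $c\in C$ the \textbf{edge} $E_{j,c}$ is the arc
$$\big(1+c\,|\sin(3\f/2)|\big)e^{i\f},\qquad 2\pi j/3\le\f\le2\pi(j+1)/3,$$
oriented by $\f$. The \textbf{ring} $W\subset\CC$ is the union of all edges. For $x\in C^3$ let $J_x$ be the loop $E_{0,x_0}E_{1,x_1}E_{2,x_2}$, and let $r=r_x(\f)$ be its polar equation.
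\end{dfn}

Note that $1\le r_x\le2$, that $r_x(0)=1$, and that $r_x(\f)$ is continuous in $(x,\f)$. Distinct edges meet only at cube roots of unity, which we call vertices. Let $\Gamma$ be the $CW$ graph with the same vertices and edges as $W$. The base point is the vertex $1$.

\begin{prop}\label{Ring}
The ring $W$ is compact and path connected, and the natural bijection $\Gamma\to W$ induces an isomorphism of fundamental groups.
\end{prop}

\pf The formula for the edges exhibits $W$ as the quotient of $C\times S^1$ in which $C\times\{\omega\}$ is collapsed to a point for each vertex $\omega$. Choose a homotopy $\mu_\lambda\colon S^1\to S^1$ from the identity which fixes the vertices, preserves the three arcs between them, and ends in a map $\mu_1$ that is constant near each vertex. It induces homotopies of $W$ and of $\Gamma$, again denoted by $\mu_\lambda$.

For any map $f\colon I^n\to W$, the map $\mu_1f$ is continuous into $\Gamma$. Indeed, it is constant near each point that $f$ sends to a vertex. Every other point has a connected neighborhood that $f$ sends into a single edge, because $C$ is totally disconnected. Applying this to loops gives surjectivity, and applying it to null-homotopies gives injectivity.
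\epf

\subsection{Switched Harmonic Vase}

For $s\in\Sigma$ define $h_s\colon[0,2)\to I$ by $h_s=0$ on $[0,1]$ and
$$h_s(z)=\frac{|\sin(\pi/(2-z))|}{1+s_1+\dots+s_k}\qquad\text{for }\ 2-\frac1k\le z\le2-\frac1{k+1},\quad k\ge1.$$
The numerator vanishes at the ends of these intervals, so $h_s(z)$ is continuous in $(s,z)$. If $s\in\Sigma_\infty$, then $h_s(z)\to0$ as $z\to2$. If $s\notin\Sigma_\infty$, then $h_s$ has no limit at $2$.

\begin{dfn}
The \textbf{Switched Harmonic Vase} with parameter $t=(x,s)\in C^3\times\Sigma$ [notation: $V(t)$] is the subset of $\CC\times[0,2]$ consisting of
\begin{itemize}
\item the \textbf{pedestal} $D\times\{2\}$, where $D=\{u\in\CC\mid|u|\le3\}$, and
\item the \textbf{wall}, whose points are
$$\Big(\big(r_x(\f)+h_s(z)\sin(\f/2)\big)e^{i\f},\ z\Big),\qquad\f\in[0,2\pi],\quad z\in[0,2).$$
\end{itemize}
We put $V^+(t)=V(t)\cap\{z>\frac12\}$ and $V^0(t)=V(t)\cap\{\frac12<z<1\}=J_x\times(\frac12,1)$.
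\end{dfn}

The vase stands upside down on $J_x$. The points of its wall satisfy $1\le|u|\le3$. The second half of the next proof follows the analysis of the Harmonic Vase in \cite{Vi}.

\begin{prop}\label{Vase}
The space $V^+(t)$ is path connected. If $s\in\Sigma_\infty$, it is simply connected. If $s\notin\Sigma_\infty$, the inclusion $V^0(t)\subset V^+(t)$ induces an isomorphism of fundamental groups.
\end{prop}

\pf The segment $\{1\}\times(\frac12,2]$ lies in $V^+(t)$ and joins the wall to the pedestal at the point $p=(1,2)$. This gives path connectedness.

Let $s\in\Sigma_\infty$. The parameterization of the wall extends continuously to $z=2$. Hence $V^+(t)$ consists of the pedestal and a cylinder $S^1\times(\frac12,2]$ attached to it along the end circle. It deformation retracts to the pedestal, which is a disc.

Let $s\notin\Sigma_\infty$. We first show that \emph{a path can pass from the wall to the pedestal only at $p$.} Suppose that $(u(\tau),z(\tau))$ is a path that lies in the wall for $\tau<1$ and has $z(1)=2$. Since $|u|\ge1$ along the path, $e^{i\f(\tau)}=u(\tau)/|u(\tau)|$ is continuous on $I$, where $0\le\f(\tau)<2\pi$. For $\tau<1$ we have
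$$|u(\tau)|-r_x(\f(\tau))=h_s(z(\tau))\sin(\f(\tau)/2).$$
If $\f(1)\ne0$, then $h_s(z(\tau))$ converges as $\tau\to1$. On every interval $[\tau_0,1)$ the function $z$ takes all values in $[z(\tau_0),2)$, so $h_s$ has a limit at $2$, a contradiction. Hence $\f(1)=0$. The right side then tends to $0$, and $u(1)=1$.

Let $Q$ be the pedestal with $p$ removed, and let $Z=V^+(t)\setminus Q$. For any map $f\colon I^n\to V^+(t)$ the set $f^{-1}(Q)$ is open. Indeed, each of its points has a path connected neighborhood whose image misses $p$, and by the previous paragraph this image misses the wall. The preimage of the wall is open as well.

Let $\kappa_\lambda$ fix the wall and contract the pedestal linearly to $p$. The map $(y,\lambda)\mapsto\kappa_\lambda f(y)$ is continuous over the two open sets just described. It is also continuous over $f^{-1}(p)$, because $\kappa_\lambda$ never increases the distance to $p$. Moreover $\kappa_\lambda$ fixes $Z$ and $\kappa_1$ has image $Z$. Applying this to loops and to null-homotopies shows that $Z\subset V^+(t)$ induces an isomorphism of fundamental groups.

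Finally, $(u,z)\mapsto(u/|u|,z)$ is a homeomorphism
\begin{equation}\label{Z}
Z\to\big(S^1\times(\tfrac12,2)\big)\cup\{(1,2)\}.
\end{equation}
Its inverse is continuous at $(1,2)$ because $h_s$ is bounded and $\sin(\f/2)$ vanishes at $\f=0,2\pi$. In these coordinates both $Z$ and $V^0(t)$ deformation retract vertically to $S^1\times\{\frac34\}$.
\epf

\subsection{Attaching the relations}

The space $C^3\times\Sigma$ is a Cantor set. Fix an embedding $e\colon C^3\times\Sigma\to S^1$.

\begin{dfn}
For $T\subset C^3\times\Sigma$ put
$$X_T=(W\times\{0\})\cup\bigcup_{t\in T}\big\{(u,z\,e(t))\mid(u,z)\in V(t)\big\}\subset\CC\times\CC.$$
\end{dfn}

Thus each vase lies in its own half-space bounded by $\CC\times\{0\}$, and different vases meet only in the ring. We denote the coordinates of $\CC\times\CC$ by $(u,v)$.

\begin{prop}\label{Compact}
If $T$ is closed, then $X_T$ is compact and $\dim X_T\le2$.
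\end{prop}

\pf Consider $A=\{(t,u,z)\mid t\in T,\ (u,z)\in V(t)\}\subset T\times D\times[0,2]$. For $b<2$ the set $A\cap\{z\le b\}$ is a continuous image of $T\times S^1\times[0,b]$, so it is compact. Also, $A$ contains all of $T\times D\times\{2\}$. Hence $A$ is closed. The space $X_T$ is the union of $W$ and a continuous image of $A$, so it is compact.

Furthermore, $X_T$ is the union of $W$, a copy of $T\times D$, and countably many copies of $T\times S^1\times I$. These are compacta of dimension at most $2$, and the countable sum theorem applies.
\epf

To compute the fundamental group we use the universal Peano space $P(X)$ of \cite{BDLM}. This is the set $X$ with the topology generated by the path components of its open sets. A map from $I^n$ is continuous into $X$ if and only if it is continuous into $P(X)$, since $I^n$ is locally path connected. So every subset has the same paths and the same fundamental groups in both topologies.

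\begin{prop}\label{Attach}
For every $T$ the space $X_T$ is path connected, and the map $\pi_1(\Gamma)\to\pi_1(X_T)$ is onto. Its kernel is normally generated by those loops $J_x$ for which $(x,s)\in T$ for some $s\in\Sigma_\infty$.
\end{prop}

\pf Put $U=X_T\cap\{|v|<1\}$ and $O=X_T\cap\{|v|>\frac12\}$. Since $h_s=0$ on $[0,1]$, the homotopy $(u,\lambda v)$ deformation retracts $U$ to $W$. By Proposition \ref{Ring}, $U$ is path connected and $\pi_1(U)=\pi_1(\Gamma)$.

Let $O_t\subset O$ be the copy of $V^+(t)$. The function $v/|v|$ maps $O$ continuously into the totally disconnected set $e(T)$, so the sets $O_t$ are the path components of $O$. Each $U\cap O_t$ is a copy of $V^0(t)$, hence nonempty and path connected. In particular $X_T$ is path connected.

In $P(X_T)$ the sets $U$ and $O_t$ are open. By the Seifert--van Kampen theorem and Proposition \ref{Vase}, for $t=(x,s)$ we have
$$\pi_1(U\cup O_t)=\begin{cases}\pi_1(U)/\langle\langle J_x\rangle\rangle,&s\in\Sigma_\infty,\\ \pi_1(U),&s\notin\Sigma_\infty.\end{cases}$$
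The sets $U$ and $U\cup O_t$ form an open cover of $P(X_T)$ in which any two distinct members intersect in $U$. The same theorem for arbitrary covers \cite[Theorem 1.20]{Ha} identifies $\pi_1(X_T)$ with the amalgam of these groups over $\pi_1(U)$. This amalgam is the quotient in the statement.
\epf

\subsection{Final construction}

It remains to choose $T$ so that exactly the relations of Lemma \ref{Table} are switched on.

\begin{thm}\label{Main}
For a group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is the fundamental group of a path connected compact subspace of $\RR^4$ of dimension at most $2$.
\item $G$ is the fundamental group of a compact metric space.
\item $G$ is the fundamental group of a Polish space.
\item $G$ is analytic.
\item $G$ is a quotient of a standard Borel group by an analytic normal subgroup.
\end{enumerate}
\end{thm}

\pf The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Proposition \ref{Examples} gives (iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(iv).

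Assume (iv), and take a surjection $q\colon C\to G$ with $R_q$ analytic. By Lemma \ref{Table}, $G$ is the quotient of the free group on $\{0,1,2\}\times C$ by the normal closure of an analytic set. This normal closure is analytic by (A1), which proves (v).

To prove (i), use (A2) to write $R_q$ as the projection of a closed subset $F$ of $C^3\times\Sigma_\infty$. Let $T$ be the closure of $F$ in $C^3\times\Sigma$. Then $T\cap(C^3\times\Sigma_\infty)=F$. By Propositions \ref{Compact} and \ref{Attach}, $X_T$ is a path connected compactum of dimension at most $2$, and
$$\pi_1(X_T)=\pi_1(\Gamma)/\langle\langle J_x\mid x\in R_q\rangle\rangle.$$
Choose $o$ with $q(o)=1$, and use $E_{0,o}\cup E_{1,o}$ as a maximal tree of $\Gamma$. The resulting presentation of $\pi_1(X_T)$ is $\Pi_q$, with $a_{j,c}$ corresponding to $E_{j,c}$. By Lemma \ref{Table} it presents $G$.
\epf

\rmk The theorem covers all countable groups, all Polish groups (such as the additive reals, the full symmetric group of $\NN$, and the homeomorphism group of any compactum), and quotients such as $\RR/\QQ$. It does not cover all groups of cardinality $2^{\aleph_0}$: these fall into $2^{2^{\aleph_0}}$ isomorphism types, while there are only $2^{\aleph_0}$ compacta in $\RR^4$. Without compactness, cardinality is the only restriction.

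\begin{cor}
A group is the fundamental group of a path connected subspace of $\RR^4$ if and only if it has at most $2^{\aleph_0}$ elements.
\end{cor}

\pf A subspace of $\RR^4$ has at most $2^{\aleph_0}$ loops. Conversely, take any surjection $q\colon C\to G$ and put $T=R_q\times\{(1,1,\dots)\}$. Proposition \ref{Attach} and Lemma \ref{Table} give $\pi_1(X_T)\cong G$.
\epf

Two equivalence relations are \textbf{Borel bireducible} if there are Borel maps in both directions that preserve and reflect equivalence. The next statement applies in particular to $F(E)$, and so answers Problem \ref{P3} for $\RR^4$.

\begin{prop}\label{Borel}
Let $N$ be an analytic normal subgroup of a standard Borel group $H$. There is a path connected compactum $X\subset\RR^4$ with $\pi_1(X)\cong H/N$ in which homotopy of based loops is Borel bireducible with the coset relation of $N$ on $H$.
\end{prop}

\pf Take $b\colon C\to H$ as in (A3), put $q(c)=b(c)N$, and let $X=X_T$ be the space constructed in Theorem \ref{Main}. Under $\pi_1(X)\cong H/N$, an edge loop corresponds to the product of the elements $q(c)^{\pm1}$ over the edges $E_{j,c}^{\pm1}$ it traverses. The loop $J_{(c,o,o)}$ depends continuously on $c$ and corresponds to $q(c)$. Composing with the right inverse of $b$ gives one reduction.

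For the other, we assign to each $\gamma\in\Omega X$ a homotopic finite edge loop in a Borel way. Multiplying the elements $b(c)^{\pm1}$ along that loop then gives the reduction.

Take the least $n$ such that $\gamma$ maps each of the $n$ equal subintervals of $I$ into $U$ or into $O$. Merge adjacent subintervals that are not mapped into $U$. On each resulting interval, $\gamma$ is a path in a single $O_t$, $t=(x,s)$, with ends in $V^0(t)$. We replace it by a path in $V^0(t)$ with the same ends.
\begin{itemize}
\item If $s\in\Sigma_\infty$, interpolate the coordinates $\f\in[0,2\pi)$ and $z$ linearly between the ends.
\item If $s\notin\Sigma_\infty$, apply $\kappa_1$. Then, in the coordinates \eqref{Z}, keep the angle and interpolate $z$ linearly.
\end{itemize}
By Proposition \ref{Vase} and its proof, the homotopy class is unchanged. Projecting to $W$ gives a loop $\gamma'$. Its value at each rational time is a Borel function of $\gamma$, so $\gamma\mapsto\gamma'$ is Borel.

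Let $W_j$ consist of the points of $W$ whose argument is within less than $\pi/2$ of $2\pi j/3$. These three open sets cover $W$, and $W_j$ contracts along edges to its only vertex. Take the least $m$ such that $\gamma'$ maps each of the $m$ equal subintervals into some $W_j$, and label each subinterval by the least such $j$. Where the label changes, $\gamma'$ lies on a unique edge joining the two corresponding vertices. These edges, directed from the old label to the new one, form an edge loop that is homotopic to $\gamma'$ and is a Borel function of it.
\epf

\section{Obstruction in dimension three}

A compactum need not be locally path connected, so its fundamental group cannot be read off from its neighborhoods. However, any finite set of loops and homotopies lies in a Peano subcontinuum. When the group is countable, a neighborhood of that subcontinuum retains enough information.

\subsection{Small loops}

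The first lemma is a relative form of the argument of Shelah \cite{Sh} and Pawlikowski \cite{Paw}; see also Corson \cite{Co}. We use the following result from \cite{Paw}: an equivalence relation on $\Sigma$ that has the Baire property, and relates no two sequences differing in exactly one coordinate, has $2^{\aleph_0}$ classes.

\begin{lemma}\label{Small}
Let $X$ be a Polish space with $|\pi_1(X,x_0)|<2^{\aleph_0}$, and let $Y\subset X$ be a Peano continuum containing $x_0$. There is $\eps>0$ such that every loop in $Y$ of diameter less than $\eps$ is null-homotopic in $X$.
\end{lemma}

\pf Otherwise there are loops $\ell_n$ in $Y$, essential in $X$, whose diameters tend to $0$. After passing to a subsequence they converge to a point $y\in Y$. Since $Y$ is locally path connected, we may conjugate by small paths and assume that they are based at $y$.

For $s\in\Sigma$ let $\ell^s$ be the loop that traverses $\ell_n$ on $[1-2^{1-n},1-2^{-n}]$ when $s_n=1$, and otherwise stays at $y$. It depends continuously on $s$. So the relation ``$\ell^s$ is homotopic to $\ell^{s'}$ in $X$'' is analytic and has the Baire property. If $s$ and $s'$ differ only at $n$, the two homotopy classes have the form $g[\ell_n]h$ and $gh$, and are distinct. Hence $\pi_1(X,y)\cong\pi_1(X,x_0)$ has at least $2^{\aleph_0}$ elements, a contradiction.
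\epf

\subsection{Thickening a Peano continuum}

The next lemma is a version of the usual approximation by nerves (compare \cite{CC}). The manifold it produces need not lie in $X$.

\begin{lemma}\label{Thick}
Let $x_0\in Y\subset X\subset\RR^3$, where $Y$ is a Peano continuum. Suppose that, for some $\eps>0$, every loop in $Y$ of diameter less than $\eps$ is null-homotopic in $X$. Then there is a compact connected polyhedral $3$-manifold $M$ with $Y\subset M\subset\RR^3$ such that $\pi_1(Y,x_0)\to\pi_1(X,x_0)$ factors through $\pi_1(Y,x_0)\to\pi_1(M,x_0)$.
\end{lemma}

\pf Peano continua are uniformly locally path connected. So we can choose $0<\delta<\eps/8$ such that points of $Y$ at distance less than $3\delta$ are joined in $Y$ by a path of diameter less than $\eps/4$. Call such paths \emph{short}. Let $M$ be a compact connected polyhedral manifold neighborhood of $Y$ inside the open $\delta$-neighborhood of $Y$. Triangulate it with mesh less than $\delta$ and with $x_0$ as a vertex.

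For each vertex $a$ choose $g(a)\in Y$ with $|g(a)-a|<\delta$, taking $g(x_0)=x_0$. Extend $g$ over the edges by short paths. The boundary of each triangle is sent to a loop in $Y$ of diameter less than $\eps$. Hence $g$ extends to a map from the $2$-skeleton of $M$ to $X$, and induces $g_*\colon\pi_1(M,x_0)\to\pi_1(X,x_0)$.

Let $\gamma$ be a loop in $Y$ at $x_0$. By simplicial approximation there are times $0=\tau_0<\dots<\tau_m=1$ and an edge loop $a_0a_1\dots a_m$, homotopic to $\gamma$ in $M$, such that $\gamma[\tau_i,\tau_{i+1}]$ lies in the closed stars of both $a_i$ and $a_{i+1}$. Consecutive vertices may coincide. We have $|\gamma(\tau_i)-g(a_i)|<2\delta$, so these two points are joined by a short path, which we take constant for $i=0,m$.

Two consecutive such paths, the arc $\gamma|[\tau_i,\tau_{i+1}]$, and the path $g(a_ia_{i+1})$ form a loop in $Y$ of diameter less than $3\eps/4+2\delta<\eps$. All these loops are null-homotopic in $X$. Therefore $g_*$ sends the class of $\gamma$ in $M$ to the class of $\gamma$ in $X$.
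\epf

\subsection{The obstruction}

Let $M\subset\RR^3$ be a compact connected polyhedral $3$-manifold. We need three classical facts about it.
\begin{itemize}
\item[(M1)] The group $\pi_1(M)$ has cohomological dimension at most $2$, and so is torsion free. Indeed, by Alexander's theorem the prime summands of $M$ embed in $S^3$. Apart from $S^3$ they are therefore irreducible with nonempty boundary. Such a summand is aspherical by the Sphere Theorem, and collapses to a $2$-complex (see \cite{He}).
\item[(M2)] The group $H_1(M)$ is torsion free, by Alexander duality.
\item[(M3)] Every finitely generated subgroup of $\pi_1(M)$ is the fundamental group of a compact orientable $3$-manifold. This is Scott's core theorem \cite{Sc}, applied to a covering of $M$.
\end{itemize}

\begin{thm}\label{Three}
Let $X\subset\RR^3$ be compact, or more generally a $G_\delta$ set, and suppose that $G=\pi_1(X,x_0)$ has fewer than $2^{\aleph_0}$ elements. Then every homomorphism from a finitely presented group to $G$ factors through $\pi_1(M)$ for some compact connected polyhedral $3$-manifold $M\subset\RR^3$. Consequently:
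\begin{enumerate}
\item $G$ and its abelianization are torsion free;
\item every finitely presented subgroup of $G$ has cohomological dimension at most $2$ and is the fundamental group of a compact orientable $3$-manifold;
\item if $G$ is finitely presented, it is a retract of such a group $\pi_1(M)$.
\end{enumerate}
\end{thm}

\pf The given homomorphism is induced by a based map $f\colon K\to X$, where $K$ is a finite presentation complex. By the Hahn--Mazurkiewicz theorem, $Y=f(K)$ is a Peano continuum. Since $X$ is Polish, Lemmas \ref{Small} and \ref{Thick} apply and factor $f_*$ as
$$\pi_1(K)\to\pi_1(Y)\to\pi_1(M)\to G.$$

If $g^n=1$ with $n\geq1$, factor the corresponding homomorphism $\ZZ/n\to G$. By (M1) it is trivial, so $g=1$. If $g^n$ is a product of $k$ commutators, factor the corresponding homomorphism from $\langle a,b_i,c_i\mid a^n=\prod_{i=1}^k[b_i,c_i]\rangle$. By (M2) the image of $a$ lies in the commutator subgroup of $\pi_1(M)$, so $g$ lies in that of $G$. This proves (i).

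Factoring the inclusion of a finitely presented subgroup embeds that subgroup in $\pi_1(M)$, so (M1) and (M3) give (ii). Factoring the identity of $G$ gives (iii).
\epf

\begin{cor}
The least $n$ such that every countable group is the fundamental group of a compact subspace of $\RR^n$ is $4$. The same holds for the class of finite groups and for the class of torsion free finitely presented groups.
\end{cor}

\pf Theorem \ref{Main} gives $n\le4$. Theorem \ref{Three} excludes $\ZZ/2$ and $\ZZ^3$ from $\RR^3$.
\epf

Finite presentability in (ii) and (iii) can be weakened to finite generation by a theorem of Groves, Hull and Liang \cite{GHL}: every infinite sequence $G_1\to G_2\to\cdots$ of epimorphisms between fundamental groups of compact $3$-manifolds contains an isomorphism. Only the next corollary depends on that theorem.

\begin{cor}
In Theorem \ref{Three}, every finitely generated subgroup of $G$ is finitely presented.
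\end{cor}

\pf Write the subgroup as $F/N$, with $F$ free of finite rank and $N=\{w_1,w_2,\dots\}$. We construct normal subgroups $1=N_0\subset N_1\subset\dots\subset N$ of $F$ such that $w_k\in N_k$ and each $F/N_k$ is the fundamental group of a compact $3$-manifold.

Given $N_{k-1}$, the group $F/\langle\langle N_{k-1},w_k\rangle\rangle$ is finitely presented, so its map to $G$ factors through some $\pi_1(M)$. Let $N_k$ be the kernel of $F\to\pi_1(M)$. It has the required properties by (M3).

If the chain did not stabilize, a subsequence of the groups $F/N_k$ would contradict \cite{GHL}. Hence $N=N_k$ for some $k$.
\epf

\rmk Theorem \ref{Three} gives necessary conditions, and we do not determine exactly which countable groups occur in $\RR^3$. In particular, we have not shown that a finitely generated group realized by a compactum in $\RR^3$ is realized by a finite polyhedron there. The cardinality hypothesis is used in Lemma \ref{Small}. Our argument therefore does not decide the well-known question of whether an arbitrary subset of $\RR^3$ can have torsion in its fundamental group, nor the three-dimensional case of Problem \ref{P3}.

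\begin{thebibliography}{99}

\bibitem{Be} H. Becker, \emph{The number of path-components of a compact subset of $\RR^n$}, Logic Colloquium '95, Lecture Notes in Logic 11, Springer, 1998, 1--16.

\bibitem{BDLM} N. Brodskiy, J. Dydak, B. Labuz, A. Mitra, \emph{Covering maps for locally path-connected spaces}, Fund. Math. 218 (2012), 13--46.

\bibitem{CC} J. W. Cannon, G. R. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.

\bibitem{Co} S. M. Corson, \emph{On definable subgroups of the fundamental group}, arXiv:1610.00145.

\bibitem{GHL} D. Groves, M. Hull, H. Liang, \emph{Homomorphisms to $3$-manifold groups}, arXiv preprint, 2021.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{He} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

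\bibitem{KR} J. E. Keesling, Y. B. Rudyak, \emph{On fundamental groups of compact Hausdorff spaces}, Proc. Amer. Math. Soc. 135 (2007), 2629--2631.

\bibitem{Paw} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

\bibitem{Prz1} A. Prze\'zdziecki, \emph{Measurable cardinals and fundamental groups of compact spaces}, Fund. Math. 192 (2006), 87--92.

\bibitem{Prz2} A. Prze\'zdziecki, \emph{Every countable group is the fundamental group of some compact subspace of $\RR^4$}, arXiv:1411.2546.

\bibitem{Sc} G. P. Scott, \emph{Compact submanifolds of $3$-manifolds}, J. London Math. Soc. (2) 7 (1973), 246--250.

\bibitem{Sh} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\bibitem{Vi} \v Z. Virk, \emph{Realizations of countable groups as fundamental groups of compacta}, arXiv:0810.3412.

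\bibitem{Wu} F. Wu, \emph{Fundamental groups and descriptive set theory}, arXiv:2512.02355.

\end{thebibliography}

\end{document}
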